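\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Explicit schemes without monotonicity]{Milstein and It\^o--Taylor approximations without monotonicity: choosing the square root of the diffusion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong rates for explicit approximations of stochastic differential equations (SDEs) with super-linear coefficients are usually derived from a global monotonicity condition. We show that this condition can be dropped in all directions in which the noise is non-degenerate, provided that the diffusion coefficient is replaced by another, explicit, square root of the same diffusion matrix. The law of the solution does not change. The projected Milstein scheme then has order one in $L^p$ for $p<1$, and order arbitrarily close to one in every $L^p$ if its step size is chosen a posteriori. Explicit It\^o--Taylor schemes on uniform grids reach any prescribed order in any $L^p$. For dissipative equations they do so uniformly in time, with no contractivity in the noisy directions. For the original square root, a polynomial rate may be impossible.

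\medskip
\noindent{\it AMS subject classifications}: Primary 60H35; secondary 65C30, 60H10.
\end{abstract}
\maketitle

\section{Introduction}

We prove strong convergence rates of all orders for explicit approximations of diffusions with super-linear coefficients, assuming neither global monotonicity nor exponential moments.

Consider the SDE
\begin{equation}\label{eq:orig}
dx_t=b(x_t)\,dt+\sigma(x_t)\,dB_t,\qquad x_0=\xi\in\R^d,
\end{equation}
where $B$ is a Wiener process. Explicit schemes that tolerate super-linear coefficients are known with order $1/2$ \cite{HJK,S,TZ}, order $1$ \cite{BIK,KS} and order $3/2$ \cite{SZ}. Our starting point is the article of Kumar and Sabanis \cite{KS}. Like the other works just cited, it relies on a condition of the form
\begin{equation}\label{eq:mono}
2(x-y)\cdot(b(x)-b(y))+(p_1-1)|\sigma(x)-\sigma(y)|^2\le L|x-y|^2 .
\end{equation}
Strong rates that hold uniformly in time are typically obtained from \eqref{eq:mono} with $L<0$, as in \cite{FG1}.

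Many standard models violate \eqref{eq:mono}, and removing it is a central problem of the subject. Hutzenthaler and Jentzen \cite{HJ} reach order $1/2$ on finite intervals when the time integral of the local monotonicity constant has exponential moments. Dai and Wang \cite{DW} reach order $1$ for several classes of such equations. Over long times, non-contractive equations have been treated by comparing laws, using couplings as in \cite{E}, or by adding a spring force and changing the measure \cite{FG2,RH}. On the negative side, smooth coefficients and finite moments do not guarantee any polynomial rate \cite{HHJ,JMY}, even if the first derivatives grow polynomially \cite{MY}.

Condition \eqref{eq:mono} depends on $\sigma$, whereas the law of the solution depends only on $b$ and $a=\sigma\sigma^*$. We exploit this difference. For every uniformly elliptic diffusion whose coefficients have polynomially growing derivatives and satisfy a Lyapunov condition, we construct an explicit $\Sigma$ with $\Sigma\Sigma^*=a$ for which strong rates hold (Theorems \ref{thm:finite}--\ref{thm:adaptive}). If some coordinates carry no noise, monotonicity is required in those coordinates only. The change of square root cannot be avoided (Theorem \ref{thm:lower}). To the best of our knowledge, no strong rate was known in this generality, on finite or on infinite time intervals.

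As an illustration, take the Lorenz system with its classical chaotic parameters and with noise of any size $\sigma_0>0$ in one coordinate,
\[
dx^1=10(x^2-x^1)\,dt+\sigma_0\,dB,\quad dx^2=(28x^1-x^2-x^1x^3)\,dt,\quad dx^3=(x^1x^2-\tfrac83x^3)\,dt .
\]
We write $dB=u(x)\cdot dw$, where $u$ is an explicit field of unit vectors and $w$ is a seven-dimensional Wiener process. By L\'evy's theorem, $B$ is still a Wiener process. Theorem \ref{thm:infinite} shows that, for any given $p<1$ and a suitable $u$, the projected Milstein scheme $(y_k)$ driven by $w$ satisfies $\sup_{k\ge0}E|x_{k/n}-y_k|^p\le Kn^{-p}$.

The mechanism is visible in dimension one. The differential $\cos(\omega x)\,dw^1+\sin(\omega x)\,dw^2$ is that of a Wiener process. Yet the difference of two nearby solutions driven by it behaves like a solution of $dz=\omega z\,d\tilde w$, for which $E|z_t|^\alpha=|z_0|^\alpha e^{-\alpha(1-\alpha)\omega^2t/2}$. If $\alpha<1$ and $\omega$ is large, this decay dominates any expansion caused by the drift. The main work is to obtain the same effect in all dimensions, with unbounded expansion rates and noiseless coordinates, and to transfer it to the numerical error.

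Stabilisation of small moments by It\^o noise is classical \cite{Kh}, as is the fact that a generator does not determine a stochastic flow \cite{ELL}. The freedom in the noise has been used to remove L\'evy areas from the Milstein scheme \cite{CMT} and to reduce sampling errors in quantum simulations \cite{DD}. Li and Scheutzow \cite{LS} used rapidly oscillating noise fields for the opposite purpose, to destroy strong completeness. The closest work is that of Gess, Gvalani and Hu \cite{GGH}. Motivated by \cite{LPP}, they propose choosing the factorisation of $a$ so that solutions synchronise, and they do so for a one-dimensional double-well model. Our proofs also use the local error conditions of Milstein's fundamental theorem (see \cite{TZ}), a projection as in \cite{BIK}, and the weak Harris argument of \cite{HMS}.

Here is our notation. Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm, both written $|\cdot|$. We put $\jb x=(1+|x|^2)^{1/2}$ and $\|Y\|_q=(E|Y|^q)^{1/q}$. A matrix $\Sigma$ has rows $\Sigma^i$, columns $\Sigma^{(j)}$ and transpose $\Sigma^*$. Derivatives are written $D$, never with primes. The class $C^s_{\rm pol}$ consists of the $C^s$ functions whose derivatives of orders $0,\dots,s$ grow at most polynomially. The positive constants $K,M,c$ may change from line to line. They never depend on $n$ or on the space variables.

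\section{Main Results}

We work on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},P)$ under the usual conditions. Let $\cL f=b\cdot Df+\frac12\operatorname{tr}(aD^2f)$ be the generator of \eqref{eq:orig}. Fix an order $\gamma\in\{\frac12,1,\frac32,\dots\}$, and put $h=1/n$ and $t_k=kh$. The scheme with step $h$ is started from a random variable $\xi^n$, which may be $\xi$ itself.

\begin{assumptionA}\label{A1}
The variables $\xi,\xi^n$ are $\mathscr F_0$-measurable, and $\|\xi\|_q+\sup_n n^\gamma\|\xi^n-\xi\|_q<\infty$ for all $q\in\mathbb N$.
\end{assumptionA}

\begin{assumptionA}\label{A2}
The functions $b$ and $a$ belong to $C^{2\gamma+1}_{\rm pol}$.
\end{assumptionA}

\begin{assumptionA}\label{A3}
There are $W\in C^3_{\rm pol}$ with $W(x)\ge\jb x^2$ and constants $L_q>0$ such that $\cL(W^q)\le L_qW^q$ for all $q\in\mathbb N$.
\end{assumptionA}

\begin{assumptionA}\label{A4}
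There are $r\in\{1,\dots,d\}$, $\lambda>0$ and $L_0\in\R$ such that, with respect to the splitting $x=(x',x'')\in\R^r\times\R^{d-r}$, for all $x$,
\[
a(x)=\begin{pmatrix}a_0(x)&0\\0&0\end{pmatrix},\qquad a_0(x)\ge3\lambda I,\qquad z\cdot Db(x)z\le L_0|z|^2\ \text{ whenever }z'=0 .
\]
\end{assumptionA}

The last assumption is used only on the infinite time interval.

\begin{assumptionA}\label{A5}
One has $L_0<0$, and there are $c_q>0$ such that $\cL(W^q)\le L_q-c_qW^q$ for all $q\in\mathbb N$.
\end{assumptionA}

\begin{remark}
In the elliptic case $r=d$ the conditions involving $L_0$ are void. Assumption A-\ref{A3} holds with $W=\jb x^2$ if the coercivity condition $2x\cdot b+(p_0-1)|\sigma|^2\le L(p_0)\jb x^2$ of \cite{KS} holds for every $p_0$. Any second order system $du=v\,dt$, $dv=f(u,v)\,dt+g(u,v)\,dB$ with $gg^*\ge3\lambda I$ satisfies A-\ref{A4} with $L_0=-1$ in the coordinates $x'=u+v$, $x''=u$, whatever the force $f$. The Lorenz system above satisfies A-\ref{A2} to A-\ref{A5} with $r=1$, $L_0=-1$ and $W$ a multiple of $\jb{x-(0,0,38)}^2$.
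\end{remark}

We now define the square root. Fix $\rho\in\mathbb N$ with $|b|+|Db|+|a|+|Da|+|DW|\le K\jb x^\rho$. Fix a smooth $\chi$, supported in $(-1,1)$, with $\sum_{j\in\mathbb Z}\chi(s-j)^2=1$ for all $s$. For a parameter $\nu\ge1$ put
\[
\ell(x)=\nu\jb x^\rho,\qquad \omega(x)=\ell(x)^{10},\qquad \chi_j(x)=\chi(\log\omega(x)-j).
\]
For $i\le r$ define $\psi_i:\R^d\to\mathbb C^3=\R^6$ by
\[
\psi_i(x)=\Big(\sum_{j\text{ even}}\chi_j(x)\exp(\ii e^jx^i),\ \sum_{j\text{ odd}}\chi_j(x)\exp(\ii e^jx^i),\ \frac{1+\ii x^i}{|1+\ii x^i|}\Big).
\]
Each sum has at most one non-zero term, so $|\psi_i|^2=2$. Let $\Sigma$ be the $d\times7r$ matrix with rows
\begin{equation}\label{eq:Sigma}
\Sigma^i=\big([(a_0-2\lambda I)^{1/2}]^i,\ 0,\dots,0,\ \sqrt\lambda\,\psi_i,\ 0,\dots,0\big)\in\R^r\times(\R^6)^r\qquad(i\le r),
\end{equation}
where $\psi_i$ occupies the $i$-th copy of $\R^6$, and with $\Sigma^i=0$ for $i>r$. Then $\Sigma\Sigma^*=a$ and $\Sigma\in C^{2\gamma+1}_{\rm pol}$, and $\Sigma$ does not depend on $\gamma$. From now on $w$ is a $7r$-dimensional Wiener process and
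\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^tb(x_s)\,ds+\int_0^t\Sigma(x_s)\,dw_s .
\end{equation}
We write $X_t(x)$ for the solution started at $x$. Equation \eqref{eq:sde} is well posed and has generator $\cL$. Hence every solution of \eqref{eq:orig} has the same law as $(x_t)_{t\ge0}$.

Next we define the scheme. Put $L^0=\cL$, $L^j=\Sigma^{(j)}\cdot D$ and $w^0_t=t$. For a word $\mathbf j=(j_1,\dots,j_l)$ with letters in $\{0,\dots,7r\}$, let $\|\mathbf j\|$ be its length plus its number of zeros, and let $f_{\mathbf j}=L^{j_1}\cdots L^{j_l}\,\mathrm{id}$. Let $\mathcal A_\gamma$ consist of the non-empty words with $\|\mathbf j\|\le2\gamma$, together with the word of $\gamma+\frac12$ zeros if this number is an integer. The It\^o--Taylor increment of order $\gamma$ \cite[Section 10.6]{KP} is
\[
\Delta_k(x)=\sum_{\mathbf j\in\mathcal A_\gamma}f_{\mathbf j}(x)I_{\mathbf j,k},\qquad
I_{\mathbf j,k}=\int_{t_k<s_1<\dots<s_l<t_{k+1}}dw^{j_1}_{s_1}\cdots dw^{j_l}_{s_l}.
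\]
This is the Euler increment for $\gamma=\frac12$ and the Milstein increment for $\gamma=1$. Let $0<\theta\le\theta_0$, with $\theta_0$ as in Lemma \ref{lem:mom}, and let $B_n=\{W\le W(0)n^\theta\}$. Let $\pi_n:\R^d\to B_n$ be any measurable map that fixes each point of $B_n$. For $W=\jb x^2$ one may take the radial projection. The scheme and its error are
\begin{equation}\label{eq:scheme}
y_0=\pi_n(\xi^n),\qquad y_{k+1}=\pi_n\big(y_k+\Delta_k(y_k)\big),\qquad e_k=y_k-x_{t_k},\qquad e^*_{n,T}=\max_{k\le nT}|e_k| .
\end{equation}

\begin{theorem}\label{thm:finite}
Suppose that A-\ref{A1} to A-\ref{A4} hold, and let $\nu\ge1$. For all $T,p>0$ and $\beta\in(0,1)$ there is $K$ such that, for all $n$,
\begin{equation}\label{eq:rate}
E\max_{k\le nT}|x_{t_k}-y_k|^p\le Kn^{-\gamma\min(p,\beta)} .
\end{equation}
The constant depends on $\xi$ and $\xi^n$ only through the bounds in A-\ref{A1}.
\end{theorem}

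Thus the order in $L^p$ is $\gamma$ for $p<1$, and every order below $\gamma/p$ is attained for $p\ge1$. If A-\ref{A2} holds for all $\gamma$, a single square root yields every order in every $L^p$.

\begin{theorem}\label{thm:infinite}
Suppose that A-\ref{A1} to A-\ref{A5} hold, and let $\beta\in(0,1)$. There is $\nu_0$, independent of $\gamma$, with the following property. For all $\nu\ge\nu_0$ and $p>0$ there is $K$ such that, for all $n$ and $T$,
\[
\sup_{k\ge0}E|x_{t_k}-y_k|^p\le Kn^{-\gamma\min(p,\beta)},\qquad
E\max_{k\le nT}|x_{t_k}-y_k|^p\le K(1+T)\,n^{-\gamma\min(p,\beta)} .
\]
Moreover, solutions synchronise exponentially fast: for all $x,y$ and $t\ge0$,
\begin{equation}\label{eq:sync}
E\big(1\wedge|X_t(x)-X_t(y)|\big)^\beta\le Ke^{-ct}(\jb x+\jb y)^M(1\wedge|x-y|)^\beta .
\end{equation}
\end{theorem}

The loss of order for $p>1$ comes from rare paths, and these can be detected. Fix $T>0$ and $\delta\in(0,\frac12)$. Cut the first $\lfloor nT\rfloor$ steps at $0=k_0<k_1<\cdots$ into blocks of $\lceil n^{1-\delta}\rceil$ steps, the last one possibly shorter. Let $J_k=I+D\Delta_k(y_k)$ if $y_k+\Delta_k(y_k)\in B_n$, and $J_k=0$ otherwise. With $\Pi_{i,l}=J_{k_l-1}\cdots J_{k_i}$ and $\Pi_{l,l}=I$, define
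\begin{equation}\label{eq:est}
\cE_0=h^\gamma,\qquad \cE_l=n^\delta\sum_{i<l}|\Pi_{i+1,l}|\,(h^\gamma+\cE_i^2),\qquad \cE(n)=2n^\delta\max_l\cE_l .
\end{equation}
Computing $\cE(n)$ takes $O(n)$ matrix products. Given $p\ge1$ and a tolerance $\eta\in(0,1)$, run the scheme on the same Wiener path for the successive powers of two $n\ge\eta^{-1/\gamma}$. Stop at the first $n=n_*$ for which $\cE(n)\le\eta$ or $n\ge\eta^{-2p/\gamma}$.

\begin{theorem}\label{thm:adaptive}
Suppose that A-\ref{A1} to A-\ref{A4} hold with $\gamma\ge1$ and $\xi^n=\xi$. Let $\nu\ge1$, $p\ge1$ and $T,\kappa>0$. If $\delta$ and then $\theta$ are chosen small enough, there is $K$ such that, for all $\eta\in(0,1)$,
\[
\|e^*_{n_*,T}\|_p\le K\eta,\qquad En_*\le K\eta^{-1/\gamma-\kappa}.
\]
\end{theorem}

The total number of steps is at most $2Tn_*$. In terms of the expected number of steps, the Milstein scheme therefore attains every order below one in every $L^p$. Our last result marks the limits of Theorem \ref{thm:finite}.

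\begin{theorem}\label{thm:lower}
For each statement below there is an equation \eqref{eq:orig} with constant $\sigma$ that satisfies A-\ref{A1} to A-\ref{A4} for every $\gamma$, and for which the statement holds for all $p>0$.

\noindent{\rm(i)} Let $x$ solve \eqref{eq:orig} with the given $\sigma$. All approximations $\hat x_k$ that are measurable functions of $\xi$ and $(B_{t_j})_{j\ge0}$ satisfy $E\max_{k\le n}|x_{t_k}-\hat x_k|^p\ge n^{-o(1)}$.

\noindent{\rm(ii)} For every locally Lipschitz square root of $a$, the solutions $x$ and $\bar x$ started from $\xi$ and from $\xi+(n^{-\gamma},0,\dots,0)$ satisfy $E|x_1-\bar x_1|^p\ge n^{-\gamma-o(1)}$.
\end{theorem}

Since the noise is additive, (i) covers the Euler and Milstein schemes with any taming or projection. In (ii), one run of a scheme must approximate both $x$ and $\bar x$. So \eqref{eq:rate} cannot hold with $\beta>1$, for any square root and any scheme, as long as initial errors are allowed as in A-\ref{A1}.

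\begin{remark}
Estimate \eqref{eq:sync} forces a negative top Lyapunov exponent. It therefore fails for the given square root of the Hopf normal form with additive noise and strong shear \cite{CE}, an equation to which Theorem \ref{thm:infinite} applies.
\end{remark}

\begin{remark}
The law of the Euler chain depends only on $b$ and $a$. For $\gamma=\frac12$, Theorems \ref{thm:finite} and \ref{thm:infinite} thus give Wasserstein bounds, on the whole grid, for the projected Euler scheme of the original equation. For $\gamma\ge1$ iterated integrals are needed, because the columns of $\Sigma$ do not commute. We count steps and do not address the cost of sampling these integrals. The exponent in $\omega=\ell^{10}$ and the constants have not been optimised. Unlike \cite{KS}, we assume that all moments are finite and that $a_0$ does not degenerate.
\end{remark}

\section{Moment Bounds}

Assumptions A-\ref{A1} to A-\ref{A4} are in force from now on. By It\^o's formula and localisation, \eqref{eq:sde} has a unique global solution, and
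\begin{equation}\label{eq:truemom}
EW^q(X_t(x))\le e^{L_qt}W^q(x);\qquad\text{under A-\ref{A5},}\quad EW^q(X_t(x))\le e^{-c_qt}W^q(x)+L_q/c_q .
\end{equation}
We write $\Delta=\Delta_0$.

\begin{lemma}\label{lem:local}
There is $M_0$, independent of $q$ and $\theta$, such that for every $q$
\begin{equation}\label{eq:incr}
\|\Delta(x)\|_q\le Kh^{1/2}\jb x^{M_0},\qquad |E\Delta(x)-hb(x)|+|E\Delta(x)\Delta(x)^*-ha(x)|\le Kh^{3/2}\jb x^{M_0},
\end{equation}
and such that $\cR(x)=x+\Delta(x)-X_h(x)$ satisfies
\begin{equation}\label{eq:local}
\|\cR(x)\|_q\le Kh^{\gamma+1/2}\jb x^{M},\qquad |E\cR(x)|\le Kh^{\gamma+1}\jb x^{M}
\end{equation}
with $M=M_0$. With a larger $M$, \eqref{eq:local} also holds for $\cR(x)=\pi_n(x+\Delta(x))-X_h(x)$. Finally, $\|e_0\|_q\le Kh^\gamma$.
\end{lemma}

\begin{proof}
By the Burkholder--Davis--Gundy inequality, an iterated integral over $[0,h]$ with word $\mathbf j$ and adapted integrand $g$ has $L^q$ norm at most $Kh^{\|\mathbf j\|/2}\sup_s\|g_s\|_q$ for $q\ge2$. Its mean vanishes unless all letters of $\mathbf j$ are zero. This gives \eqref{eq:incr}.

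By the It\^o--Taylor formula \cite[Theorem 5.5.1]{KP}, $X_h(x)-x-\Delta(x)$ is the sum of the iterated integrals of $f_{\mathbf j}(X_\cdot(x))$ over the words $\mathbf j\notin\mathcal A_\gamma$ with $(j_2,\dots,j_l)\in\mathcal A_\gamma$. These $f_{\mathbf j}$ involve at most $2\gamma+1$ derivatives of $b$ and $\Sigma$, so they grow polynomially. Each such word has $\|\mathbf j\|\ge2\gamma+1$, and it has length at least $\gamma+1$ if all its letters are zero. Since $\|X_s(x)\|_q\le KW(x)^{1/2}$ for $s\le1$, we obtain \eqref{eq:local}.

The remaining claims follow from $W(\pi_ny)\le W(y)$, which gives
\[
|\pi_ny-y|\le2W(y)^{1/2}1_{\{W(y)>n^\theta\}}\le2h^{\gamma+1}W(y)^{1/2+(\gamma+1)/\theta}.\qedhere
\]
\end{proof}

Increase $M_0$ so that also $|D^jW|\le K\jb x^{M_0}$ for $j\le3$.

\begin{lemma}\label{lem:mom}
Let $\theta\le\theta_0:=1/(12M_0)$. Then $\sup_n\max_{k\le nT}EW^q(y_k)<\infty$ for all $q$ and $T$. Under A-\ref{A5} the bound does not depend on $T$.
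\end{lemma}

\begin{proof}
Let $x\in B_n$, so that $\jb x^{M_0}\le Kn^{1/24}$. For $s\in[0,1]$,
\[
W(x+s\Delta)/W(x)\le1+K|\Delta|\jb x^{M_0}\jb\Delta^{M_0},
\]
and by \eqref{eq:incr} all moments of the right-hand side are bounded. Moreover, $|D^j(W^q)|\le KW^q\jb\cdot^{3M_0}$ for $j\le3$. Taylor's formula and \eqref{eq:incr} yield
\[
EW^q(x+\Delta)\le W^q(x)+h\cL(W^q)(x)+Kh^{3/2}\jb x^{6M_0}W^q(x),
\]
and the last term is at most $Kh^{5/4}W^q(x)$. As $\pi_n$ does not increase $W$, A-\ref{A3} gives $EW^q(y_{k+1})\le(1+Kh)EW^q(y_k)$. Under A-\ref{A5} we get instead $EW^q(y_{k+1})\le(1-c_qh/2)EW^q(y_k)+L_qh$ for large $n$. For the finitely many other $n$, use $y_k\in B_n$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:finite} uses only \eqref{eq:local}, the bound on $e_0$ and the moment bounds. If $W=\jb x^2$, it therefore also covers the scheme with varying coefficients
\[
y_0=\xi^n,\qquad y_{k+1}=y_k+\Delta_k(y_k)/g(y_k),\qquad g(x)=1+n^{-\gamma}|x|^{6\gamma M_0}.
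\]
For $\gamma=1$ this is the scheme of \cite{KS} with a larger power in the denominator. Indeed, \eqref{eq:local} follows from $0\le1-1/g\le h^\gamma|x|^{6\gamma M_0}$. Also $\jb x^{M_0}\le Kh^{-1/6}g(x)$, so $\|\Delta/g\|_q\le Kh^{1/3}$. Taylor's formula, \eqref{eq:incr} and the convexity of $W^q$ then give $EW^q(x+\Delta/g)\le W^q+h\cL(W^q)/g+KhW^q\le(1+Kh)W^q$.
\end{remark}

\section{Stability Estimates}

Fix $\alpha\in[\frac56,1)$. The pair $(X_t,Z_t)=(X_t(x),X_t(x+z)-X_t(x))$ is a diffusion on $\R^{2d}$. Its second component has the coefficients
\[
\bar b=b(x+z)-b(x),\qquad\bar\Sigma=\Sigma(x+z)-\Sigma(x).
\]
Let $P_t$ be its semigroup. We write It\^o's formula for a function $f(x,z)$ as $df=\cG f\,dt+\cS f\,dw$, so that $\cG(fg)=f\cG g+g\cG f+\cS f\cdot\cS g$. For a vector-valued $Y\ne0$,
\begin{equation}\label{eq:ito}
\cG|Y|^\alpha=\alpha|Y|^{\alpha-2}\Big\{Y\cdot\cG Y+\tfrac12|\cS Y|^2-\big(1-\tfrac\alpha2\big)\frac{|Y^*\cS Y|^2}{|Y|^2}\Big\},\qquad \cS|Y|^\alpha=\alpha|Y|^{\alpha-2}Y^*\cS Y .
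\end{equation}
In Lemmas \ref{lem:Sigma} and \ref{lem:V} and in their proofs, \emph{the constants do not depend on $\nu$}.

\begin{lemma}\label{lem:Sigma}
If $\omega(x)|z|\le1$, then $|\bar b|\le K\ell|z|$ and, for $i\le r$,
\[
c\,\omega|z^i|-K|z|\le|\bar\Sigma^i|\le K(\omega|z^i|+\ell|z|).
\]
If $f$ is a fixed real power of $\ell$, then $|\cG f|+|\cS f|\le K\ell f$.
\end{lemma}

\begin{proof}
Since $|z|\le1$, the increments of $b$ and of $(a_0-2\lambda I)^{1/2}$ are at most $K\ell|z|$. The third entry of $\psi_i$ is Lipschitz. The $\chi_j$ are Lipschitz uniformly in $j$ and $\nu$, and at most two of them are non-zero at any point. Hence, up to an error $K|z|$, the increment of $\psi_i$ has norm
\[
\Big(\sum_j\chi_j(x)^2\,|\exp(\ii e^jz^i)-1|^2\Big)^{1/2}.
\]
If $\chi_j(x)\ne0$, then $\omega/e<e^j<e\omega$, and so $|e^jz^i|\le e<\pi$. The displayed quantity therefore lies between $\frac2{\pi e}\omega|z^i|$ and $e\omega|z^i|$. The last claim follows from $|Df|+|D^2f|\le Kf$ and $|b|+|a|+|\Sigma|\le K\ell$.
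\end{proof}

For $\eps\in[0,1]$ put $N=(|z|^2+\eps^2)^{1/2}$ and
\[
Y_0=(\omega^{-2}z',z'',\eps),\qquad Y_i=(\omega z^i,z,\eps)\quad(1\le i\le r),
\]
\[
V_0=|Y_0|^\alpha,\qquad V_1=\sum_{i=1}^r|Y_i|^\alpha,\qquad V=V_0+\ell^{-23}V_1 .
\]
No constant below depends on $\eps$. Directly from the definitions,
\begin{equation}\label{eq:Vbounds}
\omega^{-2\alpha}N^\alpha\le V\le KN^\alpha,\qquad |z'|^\alpha\le\omega^{-\alpha}V_1,\qquad N^\alpha\le V_0+\omega^{-\alpha}V_1 .
\end{equation}
The next inequality is our substitute for \eqref{eq:mono}.

\begin{lemma}\label{lem:V}
Fix $K_1\ge0$ and write $\cG^+f=\cG f+K_1\ell^2|\cS f|$. If $\omega(x)|z|\le1$ and $N>0$, then
\[
\cG^+V\le(\alpha L_0+K/\nu)V+K\eps^\alpha .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the function $V_1$.} Fix $i\le r$, and put $\zeta=\omega z^i$ and $R=|Y_i|$, so that $R^2=\zeta^2+N^2$. We have
\[
\cS\zeta=\omega\bar\Sigma^i+z^i\cS\omega,\qquad \cG\zeta=\omega\bar b^i+z^i\cG\omega+\cS\omega\cdot\bar\Sigma^i .
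\]
Lemma \ref{lem:Sigma} gives
\[
c\,\omega|\zeta|-K\omega\ell N\le|\cS\zeta|\le K\omega\ell R,\qquad|\cS z|\le K\omega N,\qquad|\cG Y_i|\le K\omega\ell^2R .
\]
In particular $|\cS\zeta|^2\ge c\,\omega^2R^2-K\omega^2\ell^2N^2$ and $|\cS Y_i|^2\le|\cS\zeta|^2+K\omega^2N^2$. Since $Y_i^*\cS Y_i=\zeta\cS\zeta+z^*\cS z$,
\[
|Y_i^*\cS Y_i|^2\ge(R^2-N^2)|\cS\zeta|^2-2RN|\cS\zeta||\cS z|\ge R^2\big(|\cS\zeta|^2-K\omega^2\ell^2N^2\big).
\]
The expression in braces in \eqref{eq:ito} is therefore at most
\[
K\omega\ell^2R^2-\tfrac{1-\alpha}2|\cS\zeta|^2+K\omega^2\ell^2N^2\le(K\omega\ell^2-c\,\omega^2)R^2+K\omega^2\ell^2N^2 .
\]
This is where $\alpha<1$ is used. As $R^{\alpha-2}N^2\le N^\alpha$, summation over $i$ gives
\[
\cG V_1\le(K\omega\ell^2-c\,\omega^2)V_1+K\omega^2\ell^2N^\alpha,\qquad|\cS V_1|\le K\omega\ell V_1 .
\]
By the product rule, $\omega=\ell^{10}$ and \eqref{eq:Vbounds},
\begin{equation}\label{eq:V1}
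\cG^+(\ell^{-23}V_1)\le\ell^{-23}\big(\cG V_1+K\omega\ell^3V_1\big)\le(K\ell^{-4}-c\,\ell^{-3})V_1+K\ell^{-1}V_0 .
\end{equation}

\emph{Step 2: the function $V_0$.} Now put $u=\omega^{-2}z'$ and $R=|Y_0|$, so that $|u|\le R$. By Lemma \ref{lem:Sigma}, $|\bar\Sigma|\le K(\omega|z'|+\ell|z''|)$, and the product rule gives
\[
|\cS u|\le K\omega|u|+K\ell^{-19}R,\qquad|\cG u|\le K\ell\omega|u|+K\ell^{-18}R .
\]
Moreover $\cS z''=0$. Passing from $x$ to $x+z$ through $x+(0,z'')$ and using A-\ref{A4}, we find
\[
z''\cdot\bar b''\le L_0|z''|^2+K\ell|z'||z''|\le L_0R^2+|L_0|\eps^2+K\ell\omega^2|u|R .
\]
Consequently
\[
Y_0\cdot\cG Y_0+\tfrac12|\cS Y_0|^2+K_1\ell^2|Y_0^*\cS Y_0|\le(L_0+K\ell^{-1})R^2+K\eps^2+K\ell\omega^2|u|R .
\]
Multiply by $\alpha R^{\alpha-2}$. We have $\eps^2R^{\alpha-2}\le\eps^\alpha$ and $|u|R^{\alpha-1}\le|u|^\alpha\le\omega^{-3\alpha}V_1$. Also $\ell\omega^{2-3\alpha}\le\ell^{-4}$, because $\alpha\ge\frac56$. Dropping the negative term in \eqref{eq:ito}, we obtain
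\begin{equation}\label{eq:V0}
\cG^+V_0\le(\alpha L_0+K\ell^{-1})V_0+K\eps^\alpha+K\ell^{-4}V_1 .
\end{equation}

\emph{Step 3.} Add \eqref{eq:V1} and \eqref{eq:V0}. The coefficient of $\ell^{-23}V_1$ in the sum is $K\ell^{19}-c\,\ell^{20}$. For a suitable $K_2$ it is at most $\alpha L_0+K_2/\ell$ for all $\ell\ge1$. Since $\ell\ge\nu$, the lemma follows.
\end{proof}

We next extend this local inequality to all $(x,z)$. Let $G=\nu+W^{15\rho}$ and $\widetilde V_\eps=2\nu^{30}GV$. Since $\nu^{30}G\ge\omega^3$, \eqref{eq:Vbounds} gives
\begin{equation}\label{eq:lower}
\widetilde V_\eps\ge2(\omega N)^\alpha .
\end{equation}
We have $|\cS G|\le K_1\ell^2G$ with $K_1$ independent of $\nu$, and hence $\cG(GV)\le G\,\cG^+V+V\cL G$. Further, $\cL G\le L_{15\rho}G$, and under A-\ref{A5} even $\cL G\le L_{15\rho}G/\nu$. From here on, constants may depend on $\nu$. By Lemma \ref{lem:V}, there is $\mu\in\R$ such that
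\begin{equation}\label{eq:Vtilde}
\cG\widetilde V_\eps\le\mu\widetilde V_\eps+K\eps^\alpha\jb x^M\qquad\text{if }\omega|z|\le1,\ N>0 .
\end{equation}
Under A-\ref{A5} there is $\nu_0(\alpha)$ such that we can take $\mu=\alpha L_0/2<0$ for all $\nu\ge\nu_0(\alpha)$. We call this the \emph{dissipative case}.

Fix a smooth, concave, non-decreasing $F:[0,\infty)\to[0,2]$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$. Put $U_\eps=F(\widetilde V_\eps)$. Then
\begin{equation}\label{eq:Ubounds}
(1\wedge N)^\alpha\le U_\eps\le K\jb x^M(1\wedge N)^\alpha .
\end{equation}

\begin{lemma}\label{lem:U}
Let $\eps\in(0,1]$ and $H=D_zU_\eps$. On all of $\R^{2d}$,
\begin{gather}
\cG U_\eps\le\mu^+U_\eps-\mu^-U_\eps1_{\{U_\eps<1\}}+K\eps^\alpha\jb x^M,\label{eq:GU}\\
|H|+|\cG H|+|\cS H|\le K\eps^{\alpha-1}\jb x^M,\qquad|D_z^2U_\eps|\le K\eps^{\alpha-2}\jb x^M.\label{eq:DU}
\end{gather}
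\end{lemma}

\begin{proof}
The derivatives of $U_\eps$ vanish unless $\widetilde V_\eps<2$, and in that case $\omega N<1$ by \eqref{eq:lower}. By concavity, $\cG U_\eps\le DF(\widetilde V_\eps)\,\cG\widetilde V_\eps$ and $0\le sDF(s)\le F(s)$, with $sDF(s)=F(s)$ for $s<1$. So \eqref{eq:GU} follows from \eqref{eq:Vtilde}.

The function $\widetilde V_\eps$ is positively homogeneous of degree $\alpha$ in $(z,\eps)$. On the sphere $N=1$ all $|Y_i|$ are at least $\omega^{-2}$, so its derivatives there grow polynomially in $x$. Hence
\begin{equation}\label{eq:symbol}
|D_x^jD_z^l\widetilde V_\eps|\le K\jb x^MN^{\alpha-l}\qquad(j+l\le3).
\end{equation}
By the chain rule, the derivatives of $U_\eps$ of orders one to three obey the same bounds multiplied by $1_{\{N<1\}}$. In $\cG$ and $\cS$, each derivative in $z$ comes with a factor $\bar b$ or $\bar\Sigma$, which is at most $K\jb x^MN$ when $N<1$. Since $N\ge\eps$, this proves \eqref{eq:DU}.
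\end{proof}

\begin{lemma}\label{lem:sync}
In the dissipative case, \eqref{eq:sync} holds for every $\beta\in(0,\alpha)$.
\end{lemma}

\begin{proof}
Write $U=U_0$ and $Q_t=\int_0^tP_s\big(U(1-U)^+\big)\,ds$. Apply It\^o's formula and \eqref{eq:GU}, and let $\eps\downarrow0$. This gives
\begin{equation}\label{eq:super}
P_tU\le U-|\mu|\,Q_t .
\end{equation}
The coefficients are locally Lipschitz and there is no explosion, so $P_t$ preserves bounded continuous functions. Thus $Q_t$ is continuous, and it increases to a lower semicontinuous function $Q_\infty$.

\emph{Step 1: $Q_\infty(x,z)>0$ whenever $z\neq0$.} Suppose that $\mathcal N=\{z\ne0,\ Q_\infty=0\}$ is not empty. By path continuity, $Q_\infty>0$ wherever $0<U<1$. Hence $\mathcal N=\{U\ge1,\ Q_\infty=0\}$, which is closed. A path started in $\mathcal N$ almost surely never enters $\{0<U<1\}$, so it stays in $\{U\ge1\}$. Since $P_tQ_\infty\le Q_\infty$, it stays in $\mathcal N$.

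On $\mathcal N$ we have $|z|\ge c\jb x^{-M}$, by \eqref{eq:Ubounds}. Therefore, for $q$ large and $C=L_q/|L_0|$, the function
\[
\Phi(x,z)=(C+W^q(x))\,(|z'|^4+|z''|^2)
\]
tends to infinity as $(x,z)$ tends to infinity in $\mathcal N$. Let $(x,z)$ be a point where it attains its minimum $\Phi_0>0$ on $\mathcal N$. For every $A>0$, the function $\Phi-A(\Phi-\Phi_0)^2$ has a local minimum on the invariant set $\mathcal N$ at this point. Dynkin's formula gives $\cG\Phi-A|\cS\Phi|^2\ge0$ there. As $A$ is arbitrary, $\cS\Phi=0$ and $\cG\Phi\ge0$ at $(x,z)$.

Let $\phi(s)=(1+\ii s)/|1+\ii s|$. The two components of $\cS\Phi$ that correspond to the third entry of $\psi_i$ are
\[
\sqrt\lambda\,\big[(\partial_{x^i}\Phi-\partial_{z^i}\Phi)\,\phi(x^i)+\partial_{z^i}\Phi\,\phi(x^i+z^i)\big].
\]
If $z^i\ne0$, then $\phi(x^i)$ and $\phi(x^i+z^i)$ are linearly independent over $\R$ and $\partial_{z^i}\Phi\ne0$. This contradicts $\cS\Phi=0$. Hence $z'=0$, which is impossible if $r=d$. If $r<d$, note that $|z'|^4$ vanishes with its first two derivatives at $z'=0$, and that $\cS z''=0$. By A-\ref{A4} and A-\ref{A5}, $\cG\Phi\le(L_q/C+2L_0)\Phi=L_0\Phi<0$, which is again a contradiction.

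\emph{Step 2: for each compact $\mathcal K\subset\R^{2d}$ there are $t_*\ge1$ and $\vartheta<1$ with $P_{t_*}U\le\vartheta U$ on $\mathcal K$.} Let $(x,z)\in\mathcal K$ with $0<|z|\le1$. As long as $|X_s-x|\le1$ and $|Z_s-z|\le|z|/2$, the coefficients of $X$ and of $Z/|z|$ are uniformly bounded. So there is $s_0\in(0,1]$, depending only on $\mathcal K$, such that these two inequalities hold on $[0,s_0]$ with probability at least $1/2$. By \eqref{eq:Ubounds}, there is $\delta_0>0$ such that $Q_1\ge c|z|^\alpha\ge cU$ on $\mathcal K\cap\{|z|\le\delta_0\}$.

By Step 1, the increasing open sets $\{Q_t>0\}$ cover the compact set $\mathcal K\cap\{|z|\ge\delta_0\}$. Hence $Q_{t_*}\ge c\ge cU/2$ on that set for some $t_*\ge1$. Now use \eqref{eq:super}.

\emph{Step 3.} We conclude as in \cite{HMS}. Let $\Theta=W(x)+W(x+z)$. By \eqref{eq:truemom}, $P_t\Theta\le e^{-c_1t}\Theta+K$. So there are $\Theta_0$ and $\vartheta_1<1$ such that $P_t\Theta\le\vartheta_1\Theta$ whenever $t\ge1$ and $\Theta>\Theta_0$. Apply Step 2 to $\mathcal K=\{\Theta\le\Theta_0\}$. Put $s=\beta/\alpha$ and $\mathcal U=U^s(1+\tau\Theta)^{1-s}$, where $\tau>0$. H\"older's inequality and $P_{t_*}U\le U$ give
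\[
P_{t_*}\mathcal U\le\vartheta^s(1+K\tau)^{1-s}\,\mathcal U\ \text{ on }\mathcal K,\qquad
P_{t_*}\mathcal U\le\Big(\frac{1+\tau\vartheta_1\Theta_0}{1+\tau\Theta_0}\Big)^{1-s}\mathcal U\ \text{ off }\mathcal K .
\]
For small $\tau$ both factors are less than one. Iterating, and using $P_t(U^s)\le U^s\le\mathcal U$, we get $P_t(U^s)\le Ke^{-ct}\mathcal U$. By \eqref{eq:Ubounds}, this implies \eqref{eq:sync}.
\end{proof}

\section{Proofs of the Main Results}

In this section $\eps=h^\gamma$, and $E_k$ denotes conditional expectation given $\mathscr F_{t_k}$.

\begin{lemma}\label{lem:tail}
For $0<\eta\le1$ and $0<s<\alpha$,
\[
P(e^*_{n,T}\ge\eta)\le K_T(\eps/\eta)^\alpha,\qquad E(1\wedge e^*_{n,T})^s\le K_T\,\eps^s .
\]
The constant $K_T$ does not depend on $\eta$, and it depends on the initial values only through the bounds in A-\ref{A1}. In the dissipative case $K_T\le K(1+T)$.
\end{lemma}

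\begin{proof}
Let $z=y-x$ and $\cR=\pi_n(y+\Delta(y))-X_h(y)$. If the solution starts at $x$ and the scheme at $y$, the error after one step is $Z_h+\cR$. By Taylor's formula and \eqref{eq:DU},
\begin{align*}
EU_\eps(X_h,Z_h+\cR)\le{}&P_hU_\eps(x,z)+|H(x,z)|\,|E\cR|+\|H(X_h,Z_h)-H(x,z)\|_2\|\cR\|_2\\
&+K\eps^{\alpha-2}E\big[\jb{X_h}^M|\cR|^2\big].
\end{align*}
It\^o's formula, Lemma \ref{lem:U} and \eqref{eq:truemom} give
\[
P_hU_\eps\le e^{\mu^+h}U_\eps+Kh\eps^\alpha\jb x^M,\qquad\|H(X_h,Z_h)-H(x,z)\|_2\le Kh^{1/2}\eps^{\alpha-1}\jb x^M .
\]
By \eqref{eq:local}, $|E\cR|\le Kh\eps\jb y^M$ and $\|\cR\|_4\le Kh^{1/2}\eps\jb y^M$. Hence $u_k=U_\eps(x_{t_k},e_k)$ satisfies
\[
E_ku_{k+1}\le e^{\mu^+h}u_k+Kh\eps^\alpha(\jb{x_{t_k}}+\jb{y_k})^M .
\]
Also $Eu_0\le K\eps^\alpha$, by \eqref{eq:Ubounds} and Lemma \ref{lem:local}. Let $\tau$ be the minimum of $\lfloor nT\rfloor$ and the first $k$ with $|e_k|\ge\eta$. Optional stopping and the moment bounds give $E[e^{-\mu^+t_\tau}u_\tau]\le K_T\eps^\alpha$. On $\{e^*_{n,T}\ge\eta\}$ we have $u_\tau\ge\eta^\alpha$. This proves the first estimate, and the second follows by integrating it over $\eta\in[\eps,1]$. In the dissipative case $\mu^+=0$ and the moment bounds are uniform in time, so $K_T\le K(1+T)$.
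\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:finite}]
Choose $\alpha>\beta$, and put $s=\min(p,\beta)$ and $e^*=e^*_{n,T}$. The moment bounds give $E(e^*)^q\le\sum_{k\le nT}E|e_k|^q\le K_Tn$ for every $q$. For $q>p$, H\"older's inequality and Lemma \ref{lem:tail} yield
\begin{equation}\label{eq:holder}
E(e^*)^p\le E(1\wedge e^*)^s+\|e^*\|_q^p\,P(e^*\ge1)^{1-p/q}\le K_T\big(\eps^s+n^{p/q}\eps^{\alpha(1-p/q)}\big).
\end{equation}
If $q$ is large, then $n^{p/q}\eps^{\alpha(1-p/q)}\le\eps^s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:infinite}]
Choose $\beta<\beta_1<\alpha$ and $\nu_0=\nu_0(\alpha)$. Lemma \ref{lem:sync} gives \eqref{eq:sync}. The estimate of the maximum is \eqref{eq:holder}, where now $K_T\le K(1+T)$.

For the remaining estimate we use the metric $\mathsf d(x,y)=(1\wedge|x-y|)^{\beta_1}$. Fix $t=t_k$ and put $m=\lfloor t\rfloor$. For $0\le j\le m$ let $x^{[j]}$ be the exact solution started at time $j$ from $y_{jn}$, and let $x^{[-1]}=x$. Then
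\[
\mathsf d(x_t,y_k)\le\sum_{j=0}^m\mathsf d\big(x^{[j-1]}_t,x^{[j]}_t\big)+\mathsf d\big(x^{[m]}_t,y_k\big).
\]
All moments of $y_{jn}$ are bounded uniformly in $j$ and $n$. So Lemma \ref{lem:tail} applies on each interval $[j,j+1]$, with initial value $y_{jn}$ and with a uniform constant. In particular, the last term has expectation at most $K\eps^{\beta_1}$. For the other terms, Lemma \ref{lem:sync} gives
\[
E\,\mathsf d\big(x^{[j-1]}_t,x^{[j]}_t\big)\le Ke^{-c(t-j)}E\Big[\big(\jb{x^{[j-1]}_j}+\jb{y_{jn}}\big)^M\mathsf d\big(x^{[j-1]}_j,y_{jn}\big)\Big]\le Ke^{-c(t-j)}\eps^{\beta_1}.
\]
The last step uses H\"older's inequality and Lemma \ref{lem:tail} with an exponent in $(\beta_1,\alpha)$, or the bound on $e_0$ if $j=0$. Summing, we get $\sup_kE(1\wedge|e_k|)^{\beta_1}\le K\eps^{\beta_1}$. Let $s=\min(p,\beta)$. By Jensen's inequality and the splitting in \eqref{eq:holder}, $E|e_k|^p\le K\eps^s+K\eps^{\beta_1(1-p/q)}$, which is at most $K\eps^s$ for large $q$.
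\end{proof}

The next lemma shows that $\cE(n)$ is a reliable error bound, and that it is rarely large.

\begin{lemma}\label{lem:est}
Let $\xi^n=\xi$ and $\delta\in(0,\frac12)$. If $\theta$ is small enough, then for every $q$ and all $\eta\in(0,1]$,
\[
P\big(e^*_{n,T}>\cE(n)\big)\le Kn^{-q},\qquad P\big(\cE(n)>\eta\big)\le Kn^{8\delta}(\eps/\eta)^\alpha .
\]
\end{lemma}

\begin{proof}
The exponents $M$ that occur in this proof do not depend on $q$ or $\theta$. We choose $\theta$ so small that, for each of them, $\jb x^M\le Kn^{\delta/2}$ on a ball containing $B_n$. We may assume that $n$ is large. There are at most $Kn^\delta$ blocks.

\emph{Step 1: the first estimate.} Let $q\ge2$. Suppose that adapted sequences $g_k$ and $s_k\ge0$ satisfy, for $k_i\le k<k_{i+1}$,
\[
h^{-1}|E_k(g_{k+1}-g_k)|+h^{-1/2}\big(E_k|g_{k+1}-g_k|^q\big)^{1/q}\le Kn^{\delta/2}(|g_k|+s_k).
\]
A block has length at most $2n^{-\delta}$ in time. Hence Burkholder's inequality and the discrete Gronwall lemma give
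\begin{equation}\label{eq:block}
E_{k_i}\max_{k_i\le k\le k_{i+1}}|g_k|^q\le K\Big(|g_{k_i}|^q+\max_{k_i\le k<k_{i+1}}E_{k_i}s_k^q\Big).
\end{equation}
Let $\tau$ be the first $k$ such that $x_{t_k}\notin B_n$ or such that $\pi_n$ moves its argument in the computation of $y_k$. By the moment bounds, \eqref{eq:incr} and Markov's inequality, $P(\tau\le nT)\le Kn^{-q}$ for every $q$. In the following two applications of \eqref{eq:block}, we omit the projection at step $\tau$ (in $y_\tau$ and in $J_{\tau-1}$) and keep the sequences constant afterwards. This changes nothing on $\{\tau>nT\}$.

For $k<\tau$,
\[
e_{k+1}-e_k=\Delta_k(y_k)-\Delta_k(x_{t_k})+\cR_k,\qquad\cR_k=x_{t_k}+\Delta_k(x_{t_k})-x_{t_{k+1}} .
\]
For $\mathbf j\in\mathcal A_\gamma$ we have $f_{\mathbf j}\in C^2_{\rm pol}$, $|EI_{\mathbf j,k}|\le h$ and $\|I_{\mathbf j,k}\|_q\le Kh^{1/2}$. Together with \eqref{eq:local}, this shows that \eqref{eq:block} applies to $g_k=e_k$ with $s_k=\eps$. Next, $g_k=e_k-J_{k-1}\cdots J_{k_i}e_{k_i}$ vanishes at $k_i$ and satisfies
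\[
g_{k+1}-g_k=D\Delta_k(y_k)g_k+\big[\Delta_k(y_k)-\Delta_k(x_{t_k})-D\Delta_k(y_k)e_k\big]+\cR_k .
\]
So \eqref{eq:block} applies to it with $s_k=|e_k|^2+\eps$. We now use the conditional Markov inequality with an arbitrarily large power. Outside an event of probability at most $Kn^{-q}$, we have $e_0=0$ and, for every block,
\[
\max_{k_i\le k\le k_{i+1}}|e_k|\le n^\delta(|e_{k_i}|+\eps),\qquad|e_{k_{i+1}}-\Pi_{i,i+1}e_{k_i}|\le n^\delta(|e_{k_i}|^2+\eps).
\]
In that case $e_{k_l}=\sum_{i<l}\Pi_{i+1,l}(e_{k_{i+1}}-\Pi_{i,i+1}e_{k_i})$. Induction and \eqref{eq:est} give $|e_{k_l}|\le\cE_l$ for all $l$, and therefore $e^*_{n,T}\le\cE(n)$.

\emph{Step 2: moments of the Jacobians.} Let $\cG^{\rm lin}$ be the generator of the solution together with its linearisation. By homogeneity and \eqref{eq:Vtilde},
\[
\cG^{\rm lin}\widetilde V_0(x,v)=\lim_{s\downarrow0}s^{-\alpha}\cG\widetilde V_0(x,sv)\le\mu\widetilde V_0(x,v)\qquad(v\ne0).
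\]
Let $x\in B_n$ and $|v|=1$. The increment $\Xi=(\Delta(x),D\Delta(x)v)$ satisfies the analogue of \eqref{eq:incr} for $\cG^{\rm lin}$, by the same proof. The remainder in the second order Taylor expansion of $\widetilde V_0$ at $(x,v)$ is at most $K\jb x^M|\Xi|^3\jb\Xi^M$. This follows from \eqref{eq:symbol} if $|\Xi|\le\frac12$, and from polynomial growth otherwise. Since $\widetilde V_0(x,v)\ge2$,
\[
E\widetilde V_0\big((x,v)+\Xi\big)\le(1+\mu h)\widetilde V_0(x,v)+Kh^{3/2}\jb x^M\le(1+Kh)\widetilde V_0(x,v).
\]
Recall that $J_k=0$ when the projection acts. By homogeneity, $E_k\widetilde V_0(y_{k+1},J_kv)\le(1+Kh)\widetilde V_0(y_k,v)$ for all $v$. We iterate this, let $v$ run through a basis and use \eqref{eq:lower}. The result is
\[
E_{k_i}|\Pi_{i,l}|^\alpha\le K\jb{y_{k_i}}^M\le Kn^\delta .
\]

\emph{Step 3: the second estimate.} Let $m_l=E[\cE_l^\alpha;\ \cE_i\le n^{-4\delta}\text{ for all }i<l]$. The map $s\mapsto s^\alpha$ is subadditive, and $\cE_i$ is $\mathscr F_{t_{k_i}}$-measurable. So \eqref{eq:est} and Step 2 give
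\[
m_l\le Kn^{3\delta}\big(\eps^\alpha+n^{-4\delta\alpha}\max_{i<l}m_i\big).
\]
Since $4\alpha>3$, induction yields $m_l\le Kn^{3\delta}\eps^\alpha$. If $\cE(n)>\eta$, then some $\cE_l$ exceeds $s=\eta n^{-4\delta}/2$. Considering the first such $l$, we obtain $P(\cE(n)>\eta)\le s^{-\alpha}\sum_lm_l\le Kn^{8\delta}(\eps/\eta)^\alpha$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:adaptive}]
Choose $\alpha$ and $\delta$ with $(1-\alpha+8\delta)\,2p/\gamma\le\kappa$, and then $\theta$ as in Lemma \ref{lem:est}. Let $\bar n$ be the least power of two with $\bar n\ge\eta^{-2p/\gamma}$. The sums below run over the powers of two in $[\eta^{-1/\gamma},\bar n)$. We have
\[
E(e^*_{n_*,T})^p\le\eta^p+E(e^*_{\bar n,T})^p+\sum_n\|e^*_{n,T}\|_{2p}^p\,P\big(e^*_{n,T}>\cE(n)\big)^{1/2}.
\]
This is at most $K\eta^p$, by Theorem \ref{thm:finite} with $\beta=\frac12$ and by Lemma \ref{lem:est} with large $q$. Since $\gamma\ge1$ and $n^{-\gamma}\le\eta$, we have $(n^{-\gamma}/\eta)^\alpha\le(n^{-\gamma}/\eta)^{\alpha/\gamma}\le n^{-\alpha}\eta^{-1/\gamma}$. Therefore
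\[
En_*\le2\eta^{-1/\gamma}+\sum_n2n\,P(\cE(n)>\eta)\le K\eta^{-1/\gamma}\,\bar n^{\,1-\alpha+8\delta}\le K\eta^{-1/\gamma-\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
In both examples the last coordinate $A$ is constant in time, and $P(A>s)=e^{-\sqrt s}$ for $s\ge0$. All its moments are finite. The event $\{\log n\le A\le2\log n\}$ has probability $n^{-o(1)}$. We condition on a value of $A$ in this range and take $n$ large.

(i) Let $f\ge0$ be smooth and $2$-periodic, with $f=0$ on $[\frac12,\frac32]$, $f(0)>0$ and $\int_{-1/2}^{1/2}f=1$. For $x=(u,v,\tau,A)$ consider the alternating shear flow
\[
du=A^9f(A^6\tau)\sin v\,dt+dB^1,\quad dv=A^9f(A^6\tau+1)\sin u\,dt+dB^2,\quad d\tau=dt,\quad dA=0 .
\]
Let $\tau_0=0$, and let $(u_0,v_0)$ be uniform on $[0,2\pi]^2$ and independent of $A$. The assumptions hold with $r=2$, $L_0=0$ and $W=\jb x^2+A^{18}$.

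The drift is divergence free in $(u,v)$, so $(u_t,v_t)$ is uniform modulo $2\pi$ for every $t$. Put $s_j=(j+\frac12)A^{-6}$. With conditional probability $1-O(1/A)$, the following two properties hold:
\[
\sup_{t\le2A^{-5}}|B_t|\le\tfrac12A^{-2};\qquad|\cos u_t|,\ |\cos v_t|\ge3A^{-2}\ \text{ for }t\in\{0,s_0,\dots,s_{\lfloor A\rfloor}\}.
\]
We work on this event. Let $\bar x$ be the solution driven by $\bar B=(B^1,B^2+g)$, where $g(t)=t(h-t)^+$. Suppose that $|\bar x_t-x_t|\le A^{-2}$ for all $t\le2A^{-5}$.

On $[0,s_0]$, and on each $[s_j,s_{j+1}]$ with $j<\lfloor A\rfloor$, one of $u,v$ has no drift, and the roles alternate. Between the two values of that coordinate, the cosine keeps its sign throughout the interval and has modulus at least $A^{-2}$. On $[0,s_0]$ we have $\bar v-v=g$. So at time $s_0$,
\[
\bar v=v,\qquad|\bar u-u|\ge A^7\int_0^hf(A^6t)g(t)\,dt\ge h^3 .
\]
On $[s_j,s_{j+1}]$ the difference in the driftless coordinate is constant. The difference in the other coordinate changes by at least $A^9A^{-6}A^{-2}=A$ times its modulus. By induction, at time $s_j$ the coordinate that is about to be driftless carries the larger difference, and this difference is at least $(A-1)^jh^3$. For $j=\lfloor A\rfloor$ this exceeds $1$, a contradiction.

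Thus $|\bar x_t-x_t|>A^{-2}$ for some $t\le2A^{-5}$. As $\bar x-x$ is Lipschitz in time with constant $KA^9$, we get $\max_{k\le n}|\bar x_{t_k}-x_{t_k}|\ge\frac12A^{-2}$. The paths $B$ and $\bar B$ agree on the grid, so they produce the same $\hat x_k$. By the Cameron--Martin theorem, their laws are within $Kh^{3/2}$ in total variation. Hence $\max_{k\le n}|x_{t_k}-\hat x_k|\ge\frac14A^{-2}$ with conditional probability at least $\frac12-o(1)$, and (i) follows.

(ii) For $x=(u,A)$ consider $du=A\tanh(Au)\,dt+dB$, $dA=0$, with $\xi=(0,A)$. The assumptions hold with $r=1$, $L_0=0$ and $W=\jb x^2$. Whichever square root is used, the law of $u$ is the Doob transform of Wiener measure by $\cosh(Au)e^{-A^2t/2}$. So $u_1$ is distributed as the mixture of the normal laws $N(u_0\pm A,1)$ with weights $\frac12(1\pm\tanh Au_0)$. Conditionally on $A$,
\[
P(\bar u_1-u_1\ge2)\ge P(\bar u_1>1)-P(u_1>-1)\ge\tfrac12\tanh(An^{-\gamma})-2e^{-(A-1)^2/2}\ge n^{-\gamma},
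\]
and (ii) follows.
\end{proof}

\end{document}
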